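\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Frequency synchronization in the planar Kuramoto lattice with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the nearest-neighbour Kuramoto model on the square lattice, with non-identical natural frequencies and additive noise. It is proved that strong coupling synchronizes the frequencies in the mean square, uniformly in the size of the lattice and in the initial phases. The noise intensity $D$ may be stretched exponentially small in the coupling $K$. For independent Gaussian frequencies we also estimate the remaining spread from both sides. On large lattices its logarithm is of order $-\min\{K/D,K^{4/3}\}$, up to a power of $\log (K/D)$ in the second term.
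\end{abstract}

\section{Introduction}

The subject of the paper is the system of phase oscillators
\begin{equation}\label{model}
d\varphi_x=\Big(\omega_x+K\sum_{y\sim x}\sin(\varphi_y-\varphi_x)\Big)dt+\sqrt{2D}\,dW_x
\end{equation}
on a large square lattice. Here $\omega_x$ are the natural frequencies, $K>0$ is the coupling, and $W_x$ are independent Brownian motions.

Whether local coupling of a fixed strength can synchronize an arbitrarily large population with independent random frequencies was first discussed, for $D=0$, by Sakaguchi, Shinomoto and Kuramoto \cite{SSK}, Daido \cite{Da}, and Strogatz and Mirollo \cite{SM}. It was proved in \cite{SM} that for every $K$ the probability that a phase-locked state exists tends to zero as the lattice grows. Thus phase slips are always present. The plane is regarded as the marginal case \cite{HCPT}, and the question of macroscopic synchronization on the square lattice at a fixed $K$ is stated as open in \cite{OS}. The simulations in \cite{Lee} show that slips can propagate through the whole sample, and suggest that the coupling needed for exact entrainment grows logarithmically with its size. For $D>0$ the planar model was studied numerically in \cite{RL}.

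In the presence of noise every oscillator has a well-defined effective frequency $\Omega_x$, and synchronization is measured by the mean square spread of these frequencies. Two problems arise. The first is to decide whether this spread tends to zero as $K\to\infty$ uniformly in the size of the lattice. The second is to find its order of magnitude. We answer the first question affirmatively. We solve the second problem up to constants in the exponent when $D$ is fixed, and up to a logarithmic factor in the exponent when $D$ is very small. The estimate for arbitrary natural frequencies is Theorem \ref{T1}, and random frequencies are treated in Theorem \ref{T2}. The main step is to show that on the square lattice phase slips cannot occur without dissipation, whatever the state of the rest of the system. We do not settle the question of \cite{OS} on clusters of exactly equal frequencies for $D=0$. The role of the noise is explained in Remark \ref{R1}.

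These results can be compared with what is known for other kinds of coupling. For all-to-all coupling the noisy model is governed by a McKean--Vlasov equation, and its synchronized states are studied through this equation, see \cite{DH}, \cite{LP}. For sparse graphs there are many sufficient conditions for the existence and local stability of a phase-locked state, see the survey \cite{DB}. By \cite{SM}, they fail on large lattices with independent frequencies. We know of no earlier bound for \eqref{model} with such frequencies that is uniform in the size of the lattice and tends to zero as $K\to\infty$. The exponent $4/3$ comes from a geometric estimate of Ding and Wirth \cite{DW}, which goes back to Leighton and Shor \cite{LS} and Talagrand \cite{Ta}.

\section{Problem setup and main results}

We consider \eqref{model} on $\Lambda=(\mathbb Z/N\mathbb Z)^2$ with $N\ge 6$ and $D>0$. A bond is a pair $b=(x,x+e_i)$, $i=1,2$. For a function $f$ on sites and a function $g$ on bonds we put
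$$
\nabla f(x,x+e_i)=f_{x+e_i}-f_x,\qquad (\dv g)_x=\sum_{i=1}^2\big(g(x,x+e_i)-g(x-e_i,x)\big).
$$
For functions of either kind, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean scalar product and norm, $\|\cdot\|=N^{-1}|\cdot|$ is the mean square norm, and $\|\cdot\|_\infty$ is the maximum norm. Then $\dv=-\nabla^*$ and $|\nabla f|^2\le 8|f|^2$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\bP,\bE$ for the probability and expectation with respect to the noise.

The phases $\varphi_x$ are real-valued. The mean natural frequency and the observed frequencies are
$$
\bar\omega=N^{-2}\sum_x\omega_x,\qquad V(t)=\frac{\varphi(t)-\varphi(0)}t .
$$
Modulo $2\pi$, the process $\varphi$ is a non-degenerate diffusion on a compact torus. It has a unique invariant probability measure $\mu$, whose density is smooth and positive. By the ergodic theorem, $V(t)$ converges almost surely and in $L^2$ to the vector of effective frequencies
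\begin{equation}\label{Omega}
\Omega=\omega+K\dv\int\sin(\nabla\varphi)\,d\mu .
\end{equation}

\begin{theorem}\label{T1}
There exist absolute constants $c_*>0$ and $C_*\ge e$ with the following property. Assume that $K\ge C_*D$ and that
\begin{equation}\label{decomp}
\omega-\bar\omega=\dv g+r,\qquad \|g\|_\infty\le\kappa:=\frac{c_*K}{\log^{5/2}(K/D)} .
\end{equation}
Then for all initial phases and all $t\ge1/K$
\begin{equation}\label{main}
\big(\bE\|V(t)-\bar\omega\|^2\big)^{1/2}\le C\Big(\|r\|+e^{-cK/D}\|g\|+K(Kt)^{-1/4}\Big).
\end{equation}
Moreover,
\begin{equation}\label{main2}
e^{-8K/D}\|\omega-\bar\omega\|\ \le\ \|\Omega-\bar\omega\|\ \le\ C\big(\|r\|+e^{-cK/D}\|g\|\big).
\end{equation}
\end{theorem}

By \eqref{Omega}, we always have $\omega-\bar\omega=\dv g+r$ with $\|g\|_\infty\le K$ and $r=\Omega-\bar\omega$. Hence, apart from the factor $\kappa/K$, a decomposition \eqref{decomp} with small $r$ is also necessary for synchronization.

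Now let the $\omega_x$ be independent of each other and of the noise, and identically distributed with mean $0$ and variance $1$. We write $\mathbb P,\mathbb E$ for their law and expectation. The initial phases may depend on $\omega$. Define the spreads
$$
S_N(t)=\big(\mathbb E\,\bE\|V(t)-\bar\omega\|^2\big)^{1/2},\qquad
S_N=\big(\mathbb E\|\Omega-\bar\omega\|^2\big)^{1/2}.
$$

\begin{theorem}\label{T2}
{\rm (i)} For any such distribution, $\sup_N S_N\to0$ as $K/D\to\infty$ and $K/\log^{5/2}(K/D)\to\infty$.

\noindent
{\rm (ii)} Let the distribution be Gaussian, and let $K\ge\max\{1,C_*D\}$. Then for all $N\ge6$
\begin{equation}\label{upper}
\tfrac12\, e^{-8K/D}\ \le\ S_N\ \le\ C\exp\Big(-c\min\Big\{\frac KD,\ \frac{K^{4/3}}{\log^{10/3}(K/D)}\Big\}\Big).
\end{equation}
The upper bound holds also for $S_N(t)$, $t\ge 1/K$, if the term $CK(Kt)^{-1/4}$ is added. Furthermore,
\begin{equation}\label{lower}
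S_N\ge\exp(-CK^{4/3})\qquad\hbox{for } N\ge\exp(CK^{4/3}).
\end{equation}
\end{theorem}

In particular, for fixed $D$ and large $K$ the Gaussian spread lies between $e^{-CK/D}$ and $e^{-cK/D}$ on every lattice. By the Chebyshev inequality, all oscillators but an exponentially small expected fraction then have effective frequencies exponentially close to $\bar\omega$. If $\exp(-K^{o(1)})\le D\le K^{-1/3}$, the spread on large lattices is $\exp(-K^{4/3+o(1)})$.

\begin{remark}\label{R1}
\rm Some noise is needed in Theorem \ref{T1}. Let $N$ be divisible by $4$, and let $\omega_x=(-1)^{x_1+x_2}$. Then $\omega=\dv g$ with $g=-\frac18\nabla\omega$, and $\|g\|_\infty=\frac14$. For
$$
\varphi_x(t)=\frac\pi2(x_1+x_2)+\omega_xt
$$
we have $\sin\nabla\varphi=\cos2t$ on every bond. This is therefore a solution for $D=0$ and any $K$, and $V(t)=\omega$. Solutions depend continuously on $D$ on finite time intervals, so \eqref{main} becomes false if the logarithm in \eqref{decomp} is omitted.
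\end{remark}

\section{Current velocity and phase slips}

In this section we introduce the dissipation and state the inequality on which Theorem \ref{T1} rests. Put
$$
T=\frac DK,\qquad \tau=50\log\frac1T,\qquad a=\frac{\omega-\bar\omega}K,\qquad \theta(t)=\varphi\Big(\frac tK\Big)-\frac{\bar\omega t}K .
$$
From now on $T$ is smaller than a suitable absolute constant; this determines $C_*$. With a new Brownian motion, again denoted by $W$, we have
\begin{equation}\label{sde}
d\theta=F(\theta)\,dt+\sqrt{2T}\,dW,\qquad F=a+\dv\sin\nabla\theta .
\end{equation}
Writing $\partial_x=\partial/\partial\theta_x$, we also have $F_x=a_x-\partial_xH$ with $H(\theta)=-\sum_b\cos\nabla\theta(b)$. The map $F$ is $8$-Lipschitz in the Euclidean norm. No assumption on $a$ is made before Section \ref{s_apriori}.

Fix a deterministic initial point. For $s>0$ the law of $\theta(s)$ modulo $2\pi$ has a smooth positive density $\rho_s$ with respect to the normalized Haar measure. In terms of the current velocity \cite{Ne}
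$$
v_x=F_x-T\partial_x\log\rho_s,
$$
the Fokker--Planck equation reads $\frac{\partial}{\partial s}\rho_s=-\sum_x\partial_x(\rho_sv_x)$. Integration by parts gives, for any smooth $2\pi$-periodic function $G$,
\begin{equation}\label{ibp}
\bE[Gv_x]=\bE[GF_x+T\partial_xG],\qquad \frac d{ds}\,\bE G=\sum_x\bE[v_x\partial_xG].
\end{equation}
Here and below the functions under the expectation are evaluated at $\theta(s)$. For $t\ge1$ we denote
$$
\sigma_x(s)=\bE v_x^2,\qquad \cE_x=\int_1^t\sigma_x(s)\,ds,\qquad \cE=\sum_x\cE_x,\qquad m=\bE\big[\theta(t)-\theta(1)\big].
$$
We call $\cE$ the dissipation. Taking $G=1$ in \eqref{ibp}, we find
\begin{equation}\label{m}
m=\int_1^t\bE v\,ds,\qquad\hbox{and hence}\qquad |m|^2\le t\,\cE .
\end{equation}
The quantity $\nabla m(b)$ measures the mean number of slips on the bond $b$. The next lemma improves \eqref{m} for this quantity: the leading term of the bound is linear in the dissipation.

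\begin{lemma}\label{ml}
For every $t\ge1$ and every function $g$ on bonds
\begin{equation}\label{slip}
|\langle g,\nabla m\rangle|\le C\|g\|_\infty\big(N^2+\tau^{5/2}\cE\big)+C|g|\big(\tau+te^{-c/T}\big)^{1/2}\cE^{1/2}.
\end{equation}
\end{lemma}

The proof occupies the rest of this section and the next two sections. Let $\eta=1/100$, and let $z_b\in(-\pi,\pi]$ be equal to $\nabla\theta(b)-\pi$ modulo $2\pi$. The mean time that the bond $b$ spends near the antiparallel position is
$$
P_b=\int_1^t\bP\big(|z_b|\le\eta\big)\,ds .
$$

\begin{proposition}\label{p_slip}
For each bond $b=(x,y)$ we have $\ |\nabla m(b)|\le C+CP_b^{1/2}(\cE_x+\cE_y)^{1/2}$.
\end{proposition}

\begin{proof}
Choose a smooth function $\psi$ on the circle, with mean value $1$ and with support in $[-\eta,\eta]$. The equation $h'=1-\psi$ has a periodic solution. By \eqref{m} and the second relation in \eqref{ibp} with $G=h(z_b)$,
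$$
\nabla m(b)=\bE h(z_b)\Big|_{s=1}^{s=t}+\int_1^t\bE\big[\psi(z_b)(v_y-v_x)\big]ds .
$$
It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Unstable direction $\xi$ and weighted estimates}

We first show that $H$ is strictly concave in a fixed direction whenever $z_b$ is small. For a single vortex centred on a bond, such an instability is familiar from the theory of Josephson arrays \cite{LAT}. We need it for all configurations.

For the bond $b=((0,0),(1,0))$ define $\xi\in\mathbb R^\Lambda$ by
$$
\xi_{(1,0)}=3,\qquad \xi_{(2,0)}=\xi_{(1,1)}=\xi_{(1,-1)}=1,\qquad \xi_{(1-i,j)}=-\xi_{(i,j)},
$$
and $\xi=0$ outside these eight sites. For the other bonds $\xi$ is obtained by a translation and, if necessary, an exchange of the coordinates. Let $\Gamma_b$ be the support of $\xi$, and let $\partial_\xi=\sum_x\xi_x\partial_x$. Notice that $|\xi|^2=24$ and $\nabla\xi(b)=6$.

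\begin{proposition}\label{p_unst}
If $|z_b|\le10\eta$, then $\partial_\xi^2H\le-1$.
\end{proposition}

\begin{proof}
If $\alpha_1+\alpha_2+\alpha_3=\pi$ modulo $2\pi$, then
$$
3-2(\cos\alpha_1+\cos\alpha_2+\cos\alpha_3)=|1-e^{i\alpha_1}-e^{-i\alpha_3}|^2\ge0 .
$$
Consider one of the two unit squares containing $b$. The phase differences along its other three sides add up to $\pi+z_b$ modulo $2\pi$. The sum of their cosines is therefore at most $\frac32+|z_b|$.

On these six bonds $|\nabla\xi|=2$. Among the remaining bonds other than $b$, there are two with $|\nabla\xi|=2$ and fourteen with $|\nabla\xi|=1$, and $\nabla\xi=0$ on all the others. Hence
$$
\partial_\xi^2H=\sum_{b'}\big(\nabla\xi(b')\big)^2\cos\nabla\theta(b')
\le-36\cos z_b+8\Big(\frac32+|z_b|\Big)+22\le-2+8|z_b|+18z_b^2 .
$$
The right-hand side does not exceed $-1$ for $|z_b|\le1/10$.
\end{proof}

The next statement is a weighted estimate of the type used for Witten Laplacians \cite{HS}.

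\begin{proposition}\label{p_weight}
For all $s>0$, all bonds $b$ and all sites $x$
\begin{equation}\label{force}
\bE\big[F_x^2\,\one_{\{|z_b|\le2\eta\}}\big]\le C\Big(\sigma_x+\sum_{y\in\Gamma_b}\sigma_y+e^{-c/T}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Denote $p=\bP(|z_b|\le3\eta)$. Let $\chi_1=\chi_1(z_b)$ be a smooth cut-off with values in $[0,1]$, equal to $1$ for $|z_b|\le2\eta$ and to $0$ for $|z_b|\ge3\eta$. We use the first relation in \eqref{ibp} with $G=\chi_1^2F_x$. Since $|\partial_xF_x|\le4$, this yields
$$
\bE[\chi_1^2F_x^2]\le\bE\big[\chi_1F_x\,(\chi_1v_x-2T\partial_x\chi_1)\big]+4Tp .
$$
Consequently,
\begin{equation}\label{force1}
\bE[\chi_1^2F_x^2]\le C(\sigma_x+Tp).
\end{equation}

To estimate $p$, let $\chi=\chi(z_b)$ be a second cut-off, equal to $1$ for $|z_b|\le9\eta$ and to $0$ for $|z_b|\ge10\eta$. Fix a smooth function $w\le0$ on $[-10\eta,10\eta]$ and a constant $c_0>0$ such that
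$$
w(z)=0\ \hbox{ for }|z|\le3\eta,\qquad w(z)\le-c_0\ \hbox{ for }|z|\ge9\eta,\qquad |w''|\le\frac1{72}.
$$
Put $f=\langle\xi,F\rangle+6w'(z_b)$. On the support of $\chi$, Proposition \ref{p_unst} gives
$$
\partial_\xi f=-\partial_\xi^2H+36w''\ge\frac12 .
$$
For $G=\chi^2e^{w/T}f$, where $w=w(z_b)$, we compute
$$
G\langle\xi,F\rangle+T\partial_\xi G=e^{w/T}\big(\chi^2f^2+T\chi^2\partial_\xi f+2T\chi f\,\partial_\xi\chi\big).
$$
By \eqref{ibp}, the expectation of the left-hand side equals $\bE[G\langle\xi,v\rangle]$. Therefore
\begin{align*}
\frac T2\,\bE\big[\chi^2e^{w/T}\big]
&\le\bE\Big[e^{w/T}\Big(\chi f\,\big(\chi\langle\xi,v\rangle-2T\partial_\xi\chi\big)-\chi^2f^2\Big)\Big]\\
&\le\frac14\,\bE\Big[e^{w/T}\big(\chi\langle\xi,v\rangle-2T\partial_\xi\chi\big)^2\Big]
\le\frac12\,\bE\langle\xi,v\rangle^2+CT^2e^{-c_0/T}.
\end{align*}
Thus $Tp\le24\sum_{y\in\Gamma_b}\sigma_y+Ce^{-c_0/T}$. Together with \eqref{force1}, this proves \eqref{force}.
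\end{proof}

\section{Exit from the unstable region}

To pass from \eqref{force} to a bound on $P_b$, we show that the force cannot stay small around an antiparallel bond. The time scale $\log(1/T)$ is that of the exit from a hyperbolic equilibrium \cite{Ki}. In our situation, however, the starting point need not be near an equilibrium, the linearization need not have a spectral gap, and the estimate must be independent of $N$.

Let $d(x)$ be the graph distance from $x$ to $\Gamma_b$. Put $R=\lceil24\tau\rceil$ and $U_b=\{x:\ d(x)\le R\}$. The set $U_b$ has at most $C\tau^2$ sites, and each site belongs to at most $C\tau^2$ of these sets.

\begin{lemma}\label{l_exit}
For any initial point with $|z_b|\le\eta$ the solution of \eqref{sde} satisfies
$$
\bE\int_0^\tau\sum_{x\in U_b}F_x^2\,\one_{\{|z_b|\le2\eta\}}\,ds\ \ge\ c\,\tau^{-2}.
$$
\end{lemma}

\begin{proof}
Put $\delta=\tau^{-1/2}/200$. A path is called \emph{quiet} if $|\theta_x(s)-\theta_x(0)|<\delta$ for all $x\in U_b$ and $s\le\tau$.

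Let $\zeta=\sqrt T\,\xi/(9|\xi|)$. We define a second process by $\theta'(s)=\theta(s)+s\zeta$ for $s\le1$. For $s\ge1$ it solves \eqref{sde} with the same Brownian motion as $\theta$.

\begin{proposition}\label{p_two}
The paths $\theta$ and $\theta'$ cannot both be quiet.
\end{proposition}

\begin{proof}
For $s\ge1$ the difference $Z=\theta'-\theta$ solves $\dot Z=\cA(s)Z$, $Z(1)=\zeta$, where
$$
\cA(s)Z=\dv(k_s\nabla Z),\qquad k_s=\int_0^1\cos\nabla\big(\theta(s)+qZ(s)\big)\,dq .
$$
The norm of $\cA(s)$ is at most $8$, so $|Z(s)|\ge e^{-8\tau}|\zeta|$ on $[1,\tau]$. The matrix with the entries $e^{d(x)}\cA_{xy}(s)e^{-d(y)}$ has absolute row and column sums at most $4+4e<15$. Hence $|e^{d}Z(s)|\le e^{15\tau}|\zeta|$. For small $T$ these two bounds imply
\begin{equation}\label{tail}
|\one_{\{d\ge R\}}Z(s)|\le e^{23\tau-R}|Z(s)|\le\delta|Z(s)|,\qquad 1\le s\le\tau .
\end{equation}

Suppose that both paths are quiet. Let $k_0=\cos\nabla\theta(0)$, and introduce the symmetric operator $\cA_0Z=\dv(k_0\nabla Z)$. On the bonds with both ends in $U_b$ we have $|k_s-k_0|\le2\delta$. Any other bond has both ends in $\{d\ge R\}$, and there $|k_s-k_0|\le2$. Using \eqref{tail}, we obtain
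$$
\dot Z=\cA_0Z+Y,\qquad |Y|\le32\delta|Z| .
$$

We now apply the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}. Let
$$
\lambda(s)=\frac{\langle\cA_0Z,Z\rangle}{|Z|^2},\qquad Y_0=\cA_0Z-\lambda Z .
$$
By Proposition \ref{p_unst}, $\lambda(1)\ge1/24$. Since $Y_0$ is orthogonal to $Z$,
$$
\dot\lambda=\frac{2\langle Y_0,Y_0+Y\rangle}{|Z|^2}\ge-\frac{|Y|^2}{2|Z|^2}\ge-512\,\delta^2 .
$$
Thus $\lambda\ge\frac1{24}-\frac{512}{200^2}>\frac1{40}$ on $[1,\tau]$. For small $T$ it follows that
$$
\frac d{ds}\log|Z|\ge\lambda-32\delta\ge\frac1{50},\qquad
|Z(\tau)|\ge\frac{\sqrt T}9\,e^{(\tau-1)/50}\ge\frac1{10\sqrt T}.
$$
On the other hand, $|Z_x(\tau)|\le2\delta$ on $U_b$, and then \eqref{tail} gives $|Z(\tau)|\le C\tau$. For small $T$ this is a contradiction.
\end{proof}

The process $\theta'$ starts at $\theta(0)$. It solves \eqref{sde} with the additional drift $\zeta+F(\theta'-s\zeta)-F(\theta')$ on $[0,1]$, whose norm is at most $9|\zeta|=\sqrt T$. By the Girsanov theorem, the relative entropy of the law of $\theta'$ with respect to that of $\theta$ is at most $1/4$. By the Pinsker inequality, the probabilities of being quiet for the two paths differ by less than $1/2$. Their sum is at most $1$ by Proposition \ref{p_two}. Hence $\theta$ is quiet with probability at most $3/4$.

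Next, the Doob inequality gives
$$
\bP\Big(\max_{x\in U_b}\max_{s\le\tau}\sqrt{2T}\,|W_x(s)|\ge\frac\delta2\Big)\le CT\tau^4\le\frac18 .
$$
So, with probability at least $1/8$, this event does not occur and $\theta$ is not quiet. In that case let $s_*\le\tau$ be the first time at which $|\theta_x(s_*)-\theta_x(0)|=\delta$ for some $x\in U_b$. On $[0,s_*]$ we have $|z_b|\le\eta+2\delta\le2\eta$. For this site $x$,
$$
\int_0^{s_*}F_x^2\,ds\ge\frac1\tau\Big(\int_0^{s_*}F_x\,ds\Big)^2\ge\frac{\delta^2}{4\tau}=c\,\tau^{-2}.
$$
The lemma follows.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{ml}]
We apply Lemma \ref{l_exit} and the Markov property at each time $s\in[1,t-\tau]$, and integrate in $s$. The remaining times contribute at most $\tau$ to $P_b$. Therefore
$$
P_b\le\tau+C\tau^3\int_1^t\sum_{x\in U_b}\bE\big[F_x^2\,\one_{\{|z_b|\le2\eta\}}\big]ds .
$$
We insert \eqref{force} and absorb the powers of $\tau$ in the exponential term. This yields
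$$
P_b\le\tau+Cte^{-c/T}+\Pi_b,\qquad \Pi_b=C\tau^3\sum_{x\in U_b}\cE_x+C\tau^5\sum_{y\in\Gamma_b}\cE_y .
$$
Observe that $\sum_b\Pi_b\le C\tau^5\cE$ and $\sum_{b=(x,y)}(\cE_x+\cE_y)=4\cE$. Multiplying the inequality of Proposition \ref{p_slip} by $|g(b)|$, summing over $b$ and using the Cauchy--Schwarz inequality, we arrive at \eqref{slip}.
\end{proof}

\section{A priori estimates}\label{s_apriori}

Up to a term proportional to the volume, the dissipation is bounded by the work of the natural frequencies. This is the usual entropy production estimate, compare \cite{GPV}.

\begin{proposition}\label{p_energy}
For every initial point and every $t\ge1$ we have $\ \cE\le\langle a,m\rangle+CN^2$.
\end{proposition}

\begin{proof}
Let $\Phi(s)=\bE[H+T\log\rho_s]$. Since $\partial_x(H+T\log\rho_s)=a_x-v_x$, the Fokker--Planck equation gives
\begin{equation}\label{energy}
\Phi'(s)=\langle a,\bE v\rangle-\sum_x\sigma_x .
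\end{equation}
We have $|H|\le2N^2$ and $\bE\log\rho_t\ge0$, so $\Phi(t)\ge-2N^2$.

Let $\tilde\rho$ be the density of $\theta(0)+a+\sqrt{2T}\,W(1)$ modulo $2\pi$. Then $\tilde\rho\le(CT^{-1/2})^{N^2}$. Since $|F_x-a_x|\le4$, the Girsanov theorem shows that $\bE\log(\rho_1/\tilde\rho)\le4N^2/T$. Hence $\Phi(1)\le CN^2$, and it remains to integrate \eqref{energy} over $[1,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We divide $g$ and $r$ by $K$ and keep the notation. Then $a=\dv g+r$ and $\|g\|_\infty\le Cc_*\tau^{-5/2}$. Choose $c_*$ so small that the coefficient of $\cE$ in \eqref{slip} is at most $1/2$. Notice also that $\tau|g|^2\le CN^2$. Since $\langle a,m\rangle=-\langle g,\nabla m\rangle+\langle r,m\rangle$, Proposition \ref{p_energy}, Lemma \ref{ml} and \eqref{m} imply
$$
\cE\le CN^2+\frac12\cE+C\Big(N+\sqrt t\,e^{-c/T}|g|+\sqrt t\,|r|\Big)\cE^{1/2}.
$$
Denoting $\varepsilon=\|r\|+e^{-c/T}\|g\|$, we conclude that $\cE\le CN^2(1+t\varepsilon^2)$. In addition, $\|\bE\theta(1)-\theta(0)\|\le\|a\|+4\le\|r\|+C$. Using \eqref{m} once more, we obtain
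\begin{equation}\label{mean}
\|\bE\theta(t)-\theta(0)\|\le C\big(t\varepsilon+\sqrt t\,\big)\qquad\hbox{for all }t\ge1\hbox{ and all }\theta(0).
\end{equation}

Divide $[0,t]$ into $n=\lfloor\sqrt t\rfloor$ intervals of length $l=t/n\ge\sqrt t$. Write the increment of $\theta$ over each interval as the sum of its conditional expectation given the past and a martingale difference. By the Markov property, the first term obeys \eqref{mean} with $l$ in place of $t$. Each coordinate of the second term has variance at most $Cl^2$, because $|F_x-a_x|\le4$. The martingale differences are orthogonal, and thus
$$
\big(\bE\|\theta(t)-\theta(0)\|^2\big)^{1/2}\le Cn\big(l\varepsilon+\sqrt l\,\big)+Cl\sqrt n\le Ct\big(\varepsilon+t^{-1/4}\big).
$$
In the original variables this is \eqref{main}. Letting $t\to\infty$, we get the upper bound in \eqref{main2}.

For the lower bound we consider the stationary solution of \eqref{sde}. Relations \eqref{ibp} and \eqref{energy} remain valid, with $\Phi'=0$ and $\bE v=(\Omega-\bar\omega)/K$. Take
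$$
G=\exp\Big(-\frac1T\sum_{y\sim x}\cos(\theta_y-\theta_x)\Big).
$$
Then $T\partial_xG=G\,\partial_xH$, and \eqref{ibp} becomes $\bE[Gv_x]=a_x\bE G$. Consequently,
$$
\sigma_x\ge a_x^2\,\frac{(\bE G)^2}{\bE G^2}\ge e^{-8/T}a_x^2 .
$$
By \eqref{energy}, $e^{-8/T}|a|^2\le\langle a,\bE v\rangle\le|a|\,|\bE v|$. This is the required inequality.
\end{proof}

\section{Random frequencies. Two-sided bounds}

In this section we prove Theorem \ref{T2}. For a finite set $A\subset\mathbb Z^2$, let $|A|$ be its cardinality, let $\partial A$ be the set of bonds with exactly one end in $A$, and let $\omega(A)=\sum_{x\in A}\omega_x$. Recall that $|\partial A|\ge4|A|^{1/2}$. For a rectangle $Q$ we put
$$
X(Q)=\max_{\emptyset\ne A\subset Q}\frac{|\omega(A)|}{|\partial A|}.
$$
We write $X_L=X([-L,L]^2)$, the frequencies being independent on $\mathbb Z^2$ in this definition.

\begin{lemma}\label{l_rand}
Let $K\ge C_*D$, and let $\kappa$ be defined by \eqref{decomp}. For all $N\ge 6$, all integers $L\ge3$ and all $t\ge1/K$
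\begin{equation}\label{rand}
S_N(t)\le C\Big(L^{-1}+\big(\mathbb E\big[\omega_0^2\,\one_{\{26X_{2L}>\kappa\}}\big]\big)^{1/2}+e^{-cK/D}\big(\mathbb EX_{2L}^2\big)^{1/2}+K(Kt)^{-1/4}\Big).
\end{equation}
The same bound without the last term holds for $S_N$.
\end{lemma}

\begin{proof}
If $N\ge L$, we divide $\Lambda$ into rectangles with sides between $L$ and $2L$. If $N<L$, we use a single square of side $N$. Each piece $Q$ is regarded as a subset of $\mathbb Z^2$. For $A\subset Q$, denote by $\partial_QA$ the set of bonds of $\partial A$ with both ends in $Q$. We claim that
\begin{equation}\label{iso}
|\partial A|\le13\,|\partial_QA|\qquad\hbox{if }\ |A|\le|Q|/2 .
\end{equation}
Suppose first that $A$ contains no full row or column of $Q$. Then each row or column meeting $A$ contributes at least one bond to $\partial_QA$, and at most two further bonds to $\partial A$. Suppose next that $A$ contains a full row. Then it meets every column and contains at most half of the columns, so $|\partial_QA|\ge|\partial Q|/12$. The case of a full column is symmetric. Since $\partial A\subset\partial_QA\cup\partial Q$, the claim follows.

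Let $\omega_Q=\omega(Q)/|Q|$. We have $|\partial Q|\le5|Q|^{1/2}$. For $|A|\le|Q|/2$ this and \eqref{iso} give
$$
\Big|\sum_{x\in A}(\omega_x-\omega_Q)\Big|\le X(Q)\Big(|\partial A|+\frac{|A|\,|\partial Q|}{|Q|}\Big)\le2X(Q)|\partial A|\le26X(Q)|\partial_QA| .
$$
The inequality between the outer terms extends to all $A\subset Q$ by passing to the complement. By the max-flow min-cut theorem in the form of Gale \cite{Ga}, there is a function $g$ on the inner bonds of $Q$ such that $\dv g=\omega-\omega_Q$ on $Q$ and $\|g\|_\infty\le26X(Q)$.

Call $Q$ good if $26X(Q)\le\kappa$. We use the above $g$ on the good rectangles, and put $g=0$ on all other bonds. Then \eqref{decomp} holds with a function $r$ of mean zero such that $r+\bar\omega=\omega_Q$ on each good $Q$, and $r+\bar\omega=\omega$ elsewhere.

If $N\ge L$, we use the inequalities $\|r\|\le\|r+\bar\omega\|$ and $\mathbb E\omega_Q^2\le L^{-2}$. If $N<L$, then $r=0$ when the square is good, and $\|r\|\le\|\omega\|$ otherwise. Since $Q\subset x+[-2L,2L]^2$ for every $x\in Q$, in both cases
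$$
\mathbb E\|r\|^2\le L^{-2}+\mathbb E\big[\omega_0^2\,\one_{\{26X_{2L}>\kappa\}}\big],\qquad \mathbb E\|g\|^2\le C\,\mathbb EX_{2L}^2 .
$$
The lemma now follows from Theorem \ref{T1}.
\end{proof}

For fixed $L$ the variable $X_{2L}$ is square integrable. Letting first $\kappa\to\infty$ and $K/D\to\infty$, and then $L\to\infty$, we obtain part (i) of Theorem \ref{T2}. Part (ii) relies on the following result.

\begin{proposition}[\cite{DW}]\label{p_DW}
If the $\omega_x$ are independent standard Gaussian variables, then for all $L\ge3$
$$
c(\log L)^{3/4}\le\mathbb EX_L\le C(\log L)^{3/4}.
$$
\end{proposition}

The lower bound is contained in Theorem 1.6 of \cite{DW}. For connected sets the upper bound is given by Proposition 2.2 of \cite{DW} and the argument that follows it. It extends to arbitrary sets by splitting them into components. Since $X_L$ is a $\frac14$-Lipschitz function of $\omega$, the Gaussian concentration inequality yields
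\begin{equation}\label{conc}
\mathbb P\big(|X_L-\mathbb EX_L|>u\big)\le2e^{-8u^2},\qquad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} {\rm (ii)}]
The lower bound in \eqref{upper} follows from \eqref{main2}, because $\mathbb E\|\omega-\bar\omega\|^2=1-N^{-2}$.

For the upper bound put $M=\min\{K/D,\kappa^{4/3}\}$. If $M$ is bounded by an absolute constant, it suffices to apply Theorem \ref{T1} with $g=0$. For large $M$ we take $L=\lfloor e^{\gamma M}\rfloor$. By Proposition \ref{p_DW}, the absolute constant $\gamma>0$ can be chosen so small that $\mathbb EX_{2L}\le\kappa/52$. Then \eqref{conc} implies
$$
\mathbb P(26X_{2L}>\kappa)\le2e^{-c\kappa^2}\le2e^{-cM},\qquad \mathbb EX_{2L}^2\le CM^{3/2}.
$$
Hence each of the first three terms in \eqref{rand} is at most $Ce^{-cM}$. This proves the upper bounds for $S_N$ and $S_N(t)$.

It remains to prove \eqref{lower}. As in \cite{SM}, we sum the equations over a set of sites. By Proposition \ref{p_DW} and \eqref{conc}, there is $L\le\exp(CK^{4/3})$ with $\mathbb P(X_L\ge K+2)\ge3/4$. Let $N\ge2L+3$. The variable $N\bar\omega$ is standard Gaussian. Thus, with probability at least $1/2$, we have $N|\bar\omega|\le4$ and there is a non-empty set $A\subset[-L,L]^2$ with $|\omega(A)|\ge(K+2)|\partial A|$.

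On this event $|A|\,|\bar\omega|\le4|A|^{1/2}\le|\partial A|$. Formula \eqref{Omega} shows that $|\sum_{x\in A}(\Omega_x-\omega_x)|\le K|\partial A|$. Therefore
$$
\Big|\sum_{x\in A}(\Omega_x-\bar\omega)\Big|\ge|\partial A|\ge4|A|^{1/2},\qquad\hbox{and so}\qquad
\sum_{x\in[-L,L]^2}(\Omega_x-\bar\omega)^2\ge16 .
$$
By translation invariance, $\mathbb E(\Omega_x-\bar\omega)^2=S_N^2$ for every $x$. We conclude that $S_N^2\ge8(2L+1)^{-2}$, which gives \eqref{lower}.
\end{proof}

\end{document}
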